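\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{Var}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\toD}{\overset{\mathcal D}{\to}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf When do graph-based two-sample tests work for high-dimensional and object data?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests based on minimum spanning trees are recommended for any data on which a dissimilarity is available, but their consistency theory is confined to Euclidean spaces of fixed dimension. This paper determines the spaces on which they work. On a complete separable metric space, the Friedman--Rafsky test and the generalized test of Chen and Friedman are consistent against all alternatives if and only if the space is $\sigma$-finite dimensional in the sense of Nagata. Both therefore fail on every infinite-dimensional Banach space. They fail even for two-component Gaussian mixtures, and the denser graphs in current use do not restore consistency. We then propose an exactly distribution-free test with a guarantee that involves neither the space nor its dimension. If any test based on the ranks of the dissimilarities detects an alternative with $M$ observations, the new test detects it with $M^{O(M)}$ observations. This order is optimal: the minimax sample size for such alternatives is $M^{(4/3+o(1))M}$.
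\end{abstract}

\section{Introduction}

Many two-sample problems now involve curves, images, networks or very long vectors. Often the only structure that can be trusted on such data is a dissimilarity between observations. Graph-based tests need nothing else. They join similar observations in the pooled sample and ask whether the edges respect the sample labels.

The approach goes back to Friedman and Rafsky (1979), who replaced the sorted list in the runs test of Wald and Wolfowitz (1940) by the minimum spanning tree (MST), or by a union of $k$ successive trees ($k$-MST). Their \emph{edge-count test} rejects when few edges join the two samples. Schilling (1986) and Henze (1988) used nearest neighbors, Rosenbaum (2005) a matching, and Biswas et al.\ (2014) a Hamiltonian path. Chen and Friedman (2017) noticed that in high dimension a change of scale moves the two within-sample counts in opposite directions. Their \emph{generalized edge-count test} keeps both counts. It led to the weighted and max-type tests of Chen et al.\ (2018) and Chu and Chen (2019).

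Henze and Penrose (1999) proved consistency of the edge-count test for densities on $\mathbb R^d$, and Chen and Friedman (2017) extended this to their test. The later work of Arias-Castro and Pelletier (2016), Bhattacharya (2020) and Kanekar (2025) also keeps $d$ fixed. For object data, Chen and Friedman appealed to embeddings in Euclidean spaces of high dimension. Results on general spaces assume a bound on the degrees of the graph (Deb et al., 2020), and such bounds fail for functional data (H\"ormann and Strenger, 2024). Power is known to suffer from nodes of large degree (Zhu and Chen, 2023) and when the dimension grows with the sample size fixed (Sarkar et al., 2020).

Two questions remain. On which spaces are these tests consistent? And can one test work for every dissimilarity, without suffering from the dimension unless that is unavoidable? We answer both.

The first answer has a counterpart in classification. The nearest neighbor classifier is universally consistent exactly on the spaces that are $\sigma$-finite dimensional in the sense of Nagata. This combines work of Preiss (1983), Assouad and Quentin de Gromard (2006), C\'erou and Guyader (2006), Collins et al.\ (2020) and Pestov (2025). We borrow a covering argument and a nested-ball construction from that literature. Its results do not settle the testing problem. The $k$-MST is a global object, and the generalized test rejects for deviations in \emph{every} direction. To defeat it, one must reproduce the null expectations of both counts to within their random fluctuations.

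Section \ref{sec:problem} gives a Gaussian example in which this happens. Section \ref{sec:consistency} characterizes the spaces on which the tests are consistent. Section \ref{sec:new} presents the new test and the minimax sample size. We discuss limitations in Section \ref{sec:discussion} and conclude in Section \ref{sec:conclusion}.

\section{The problem}\label{sec:problem}

We observe independent samples $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_m$ from $Q$, both Borel distributions on a metric space $(\cX,\rho)$, and test $P=Q$ at a level $\alpha\in(0,1/2)$. Let $N=n+m$. In the \emph{usual limiting regime}, $n$ is a given function of $N$ with $n/N\to p\in(0,1)$. We write $q=1-p$.

Order the pairs of pooled observations by distance, breaking ties with independent uniform variables $U_{ij}$. Let $E_1$ be the set of all pairs, $T_j$ the minimum spanning forest of $E_j$, and $E_{j+1}=E_j\setminus T_j$. The $k$-MST is $G=T_1\cup\dots\cup T_k$. Let $|G_i|$ be the degree of node $i$, $\Delta=\max_i|G_i|$, and $V=\sum_i|G_i|^2-4|G|^2/N$.

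Let $R_1$ and $R_2$ count the edges within the first and the second sample, and $R_0$ the edges between samples. Put
$$R_w=\frac{(m-1)R_1+(n-1)R_2}{N-2},\qquad R_d=R_1-R_2 .$$
Under the permutation null distribution, $R_1$ has mean $|G|\frac{n(n-1)}{N(N-1)}$, $R_2$ has mean $|G|\frac{m(m-1)}{N(N-1)}$, and $R_w$ and $R_d$ are uncorrelated with variances
\begin{equation}\label{eq:var}
(p^2q^2+o(1))\Big(|G|-\frac{2|G|^2}{N(N-1)}-\frac{V}{N-2}\Big)\quad\text{and}\quad \frac{nm\,V}{N(N-1)}
\end{equation}
(Chen and Friedman, 2017; Chu and Chen, 2019). It follows that $R_0$ has variance $O(|G|+V)$. Let $Z_0,Z_w,Z_d$ be the standardized versions of $R_0,R_w,R_d$, set to zero if the variance vanishes. The edge-count test rejects for small $Z_0$. The generalized test rejects for large
$$S=Z_w^2+Z_d^2 .$$
Critical values come from the permutation distribution, or from $\cN(0,1)$ and $\chi^2_2$.

Now consider data that fall into two clusters, with a change of scale in opposite directions. For a centered Gaussian vector $W$, a unit vector $v$ and $1<\sigma<\sqrt2$, let
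$$P=\tfrac12\mathcal L(W)+\tfrac12\mathcal L(v+\sigma W),\qquad Q=\tfrac12\mathcal L(\sigma W)+\tfrac12\mathcal L(v+W).$$
\begin{itemize}
\item Scenario 1 (high dimension): $W\sim\cN(0,I_d/d)$ and $d/\log N\to\infty$.
\item Scenario 2 (functional data): $W=\sum_{j\ge1}j^{-\beta/2}\xi_je_j$ and $v=e_0$, where the $e_j$ are orthonormal and the $\xi_j$ are independent standard normal.
\end{itemize}
In Scenario 2 the distributions are fixed and mutually singular.

\begin{proposition}\label{prop:gauss}
Let $n=m$ and fix $k$. In Scenario 1, and in Scenario 2 for all $\beta>1$ close enough to $1$,
$$\limsup_{N\to\infty}\bP(S>t)\le\bP(2k\xi_1^2+\xi_2^2>t)<1\qquad\text{for every }t>0 .$$
\end{proposition}

The proof is in Appendix \ref{app:gauss}. Each cluster has an inner and an outer layer, and the outer points attach to the inner ones. One cluster alone would give opposite deviations of $R_1$ and $R_2$, which is the pattern that $S$ was built to find. The second cluster cancels them.

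\section{Consistency results for object data}\label{sec:consistency}

The example depends on many points being closer to one common point than to each other. We say that $x_1,\dots,x_L$ are the leaves of a \emph{star} with center $a\in\cX$ if
$$\rho(x_i,x_j)>\max\{\rho(a,x_i),\rho(a,x_j)\}\qquad\text{for all }i\ne j .$$
Its radius is $\max_i\rho(a,x_i)$. A set $\mathcal A\subset\cX$ is \emph{finite dimensional} if, for some $D\ge1$ and $s>0$, every star with leaves in $\mathcal A$ and radius less than $s$ has at most $D$ leaves. Closures and finite unions of such sets are again finite dimensional. The space is \emph{$\sigma$-finite dimensional} if it is a countable union of such sets. This is Nagata's notion, in the form used by Preiss (1983).

Let $\mu=pP+qQ$, $\eta=p\,dP/d\mu$ and $\kappa=\int(\eta-p)^2d\mu$, so that $\kappa>0$ exactly when $P\ne Q$. The limit found by Henze and Penrose (1999) can be written as
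\begin{equation}\label{eq:HP}
\frac{(R_0,R_1,R_2)}{kN}\to(2pq-2\kappa,\ p^2+\kappa,\ q^2+\kappa)\quad\text{in probability.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cX$ be a complete separable metric space and fix $k\ge1$. In the usual limiting regime, with either kind of critical value, the following are equivalent.
\begin{enumerate}[\quad(1)]
\item $\cX$ is $\sigma$-finite dimensional.
\item The limit \eqref{eq:HP} holds for all $P$ and $Q$.
\item The edge-count test is consistent against all alternatives.
\item The generalized edge-count test is consistent against all alternatives.
\end{enumerate}
\end{theorem}

The theorem follows from two sharper statements. The first allows atoms, ties and growing $k$.

\begin{theorem}\label{thm:pos}
Let $\cX$ be separable and $\sigma$-finite dimensional, and let $k=o(N)$. Then \eqref{eq:HP} holds for all $P$ and $Q$. If $P\ne Q$, then $Z_w\to\infty$ and $Z_0\to-\infty$ in probability, and both tests are consistent.
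\end{theorem}

\begin{theorem}\label{thm:neg}
Let $\cX$ be complete, separable and not $\sigma$-finite dimensional, and fix $k$. There are two pairs of mutually singular distributions on $\cX$ with the following behavior along a subsequence of sample sizes.
\begin{enumerate}[\quad(1)]
\item For the first pair, the power of the edge-count test tends to $0$.
\item For the second pair, $(Z_w,Z_d)\toD(\sqrt k\,\xi_1,0)$, while the permutation distribution of $S$ tends to $\chi_2^2$ in probability.
\end{enumerate}
\end{theorem}

The proofs are in Appendices \ref{app:pos} and \ref{app:neg}. For the second pair $S\toD k\chi^2_1$. At the 5\% level the limiting power is $0.014$ on the MST and $0.27$ on the 5-MST. The weighted and max-type tests use $Z_w$ and $\max(Z_w,|Z_d|)$, so Theorem \ref{thm:main} also holds for them with their asymptotic critical values.

\begin{remark}\rm
Finite-dimensional normed spaces are finite dimensional in the above sense. Countable spaces, such as strings or unweighted networks, are $\sigma$-finite dimensional. On the other hand, by Baire's theorem a complete space is not $\sigma$-finite dimensional if every ball contains stars with arbitrarily many leaves. This covers every infinite-dimensional Banach space, whose unit sphere contains a sequence with mutual distances above $1$ (Kottman, 1975). It covers the 2-Wasserstein space on the line, as one sees by adding small smooth orthogonal perturbations to a quantile function whose slope is bounded below. The three-dimensional Heisenberg group also fails to be $\sigma$-finite dimensional (see Pestov, 2025).
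\end{remark}

Recent work favors denser graphs, for example $k=\lfloor N^{0.55}\rfloor$ (Liu and Chen, 2026). This does not remove the problem.

\begin{theorem}\label{thm:dense}
Let $n=m$ and $k=\lfloor N^\gamma\rfloor$ with $0<\gamma<3/5$. There are mutually singular distributions on a compact subset of $\ell^2$ such that, along a subsequence, $\limsup\bP(S>t)\le2/t$ for every $t>0$.
\end{theorem}

The proof is in Appendix \ref{app:dense}. With the $\chi^2_2$ critical value at the 5\% level, the bound on the power is $0.34$.

\section{A new test}\label{sec:new}

In this section $\cX$ is any measurable space and $\rho$ is any symmetric measurable real function. The \emph{pattern} of a list of points is the ordering of its pairwise dissimilarities, with ties recorded. A \emph{rank test} is a possibly randomized test that uses only the labels and the pattern of the pooled sample. All tests on the $k$-MST or on nearest neighbor graphs are rank tests.

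We call $(P,Q)$ \emph{$M$-detectable} if some rank test, with at most $M$ observations in total, has level $1/4$ under every null distribution and power at least $3/4$ against $(P,Q)$. That test may be designed with full knowledge of $P$ and $Q$, and there is no limit on its computing time.

For example, the pairs in Scenario 1 are $M$-detectable with one $M$ for all large $d$. Among $M$ observations, the $\lfloor M^2/100\rfloor$ closest pairs are with high probability all within-sample, which is unlikely under the null. Yet $S$ is not consistent even when $N=e^{\sqrt d}$.

The new test counts edges on a different graph.
\begin{enumerate}
\item Draw $\lceil\log N\rceil$ \emph{landmarks} $y_1,y_2,\dots$ from the pooled sample, at random and without replacement.
\item Sort the other observations $x$ by the pattern of $(y_1,x)$, then by that of $(y_1,y_2,x)$, and so on. Any fixed ordering of the patterns of each length may be used. Break the remaining ties at random.
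\item Put the landmarks at the front of the list, and reject when the number of adjacent pairs from different samples is small.
\end{enumerate}
We call this the \emph{landmark runs test}. It evaluates $O(N\log N)$ dissimilarities. The list is built without the labels, so the null distribution is exactly that of Wald and Wolfowitz.

Describing a point by comparisons with landmarks is familiar in similarity search (Ch\'avez et al., 2008). Distances to reference points are used for testing by Heller and Heller (2016) and Dubey et al.\ (2024), and Diakonikolas et al.\ (2015) analyze a runs statistic in finite samples on the line. The guarantee below is, to our knowledge, new.

\begin{theorem}\label{thm:runs}
Let $0<p_0\le n/N\le1-p_0$. There is a constant $C=C(\alpha,p_0)$ such that, for every space, every dissimilarity and every $M\ge2$, the level $\alpha$ landmark runs test has power at least $1-\alpha$ against every $M$-detectable pair whenever
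$$N\ge M^{CM}.$$
If $(\cX,\rho)$ is a separable metric space, the test is consistent against all alternatives.
\end{theorem}

The proof is in Appendix \ref{app:runs}. The theorem gives a dichotomy for any sequence of problems indexed by a dimension $d$. If the pairs are $M$-detectable with bounded $M$ for all large $d$, the new test is consistent whenever $N\to\infty$, however fast $d$ grows. Otherwise there is a sequence $N\to\infty$ for which no rank test of level $1/4$ is consistent. So the new test escapes the curse of dimensionality whenever any rank test does.

The bound $M^{CM}$ is large, but no test can avoid a bound of this form. Let $N^*(M)$ be the least even $N$ such that, on every space with a dissimilarity, some level $\alpha$ test with $n=m=N/2$ has power at least $1-\alpha$ against all $M$-detectable pairs. This test may use the observations themselves.

\begin{theorem}\label{thm:minimax}
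As $M\to\infty$, $\;N^*(M)=M^{(4/3+o(1))M}$. The lower bound holds already on finite metric spaces.
\end{theorem}

The proof is in Appendix \ref{app:minimax}.

\section{Discussion}\label{sec:discussion}

The results of Henze and Penrose (1999) and Chen and Friedman (2017) in fixed dimension are not contradicted. Theorem \ref{thm:pos} extends them. What fails is the passage to object data through an embedding.

Theorem \ref{thm:runs} is a worst-case guarantee. We have run no simulations, and we expect $S$ to be more powerful against simple location and scale changes at moderate sample sizes. Running both tests at level $\alpha/2$ retains the guarantees of each.

Two questions are left open. We do not know on exactly which spaces $S$ is consistent when $k\to\infty$, or whether Theorem \ref{thm:dense} extends to $\gamma\ge3/5$. Also, the constant $4/3$ in Theorem \ref{thm:minimax} is attained by a more elaborate landmark test, and we do not claim it for the runs test.

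\section{Conclusion}\label{sec:conclusion}

A dissimilarity is enough to compute a test on the $k$-MST, but not enough to make it consistent. For fixed $k$, the exact requirement is $\sigma$-finite dimension, which function spaces lack. Sorting by landmarks gives a distribution-free test that needs no such condition. It detects everything that a rank test can detect, with a sample size that is minimax optimal up to a constant in the exponent.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Arias-Castro, E. and Pelletier, B. (2016). On the consistency of the crossmatch test. \emph{J. Statist. Plann. Inference} 171, 184--190.

Assouad, P. and Quentin de Gromard, T. (2006). Recouvrements, d\'erivation des mesures et dimensions. \emph{Rev. Mat. Iberoam.} 22, 893--953.

Bhattacharya, B. B. (2020). Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. \emph{Ann. Statist.} 48, 2879--2903.

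Biswas, M., Mukhopadhyay, M. and Ghosh, A. K. (2014). A distribution-free two-sample run test applicable to high-dimensional data. \emph{Biometrika} 101, 913--926.

C\'erou, F. and Guyader, A. (2006). Nearest neighbor classification in infinite dimension. \emph{ESAIM Probab. Stat.} 10, 340--355.

Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. \emph{Proc. SODA}, 1193--1203.

Ch\'avez, E., Figueroa, K. and Navarro, G. (2008). Effective proximity retrieval by ordering permutations. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 30, 1647--1658.

Chen, H., Chen, X. and Su, Y. (2018). A weighted edge-count two-sample test for multivariate and object data. \emph{J. Amer. Statist. Assoc.} 113, 1146--1155.

Chen, H. and Friedman, J. H. (2017). A new graph-based two-sample test for multivariate and object data. \emph{J. Amer. Statist. Assoc.} 112, 397--409.

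Chu, L. and Chen, H. (2019). Asymptotic distribution-free change-point detection for multivariate and non-Euclidean data. \emph{Ann. Statist.} 47, 382--414.

Collins, B., Kumari, S. and Pestov, V. G. (2020). Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension. \emph{ESAIM Probab. Stat.} 24, 914--934.

Deb, N., Ghosal, P. and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.

Diakonikolas, I., Kane, D. M. and Nikishkin, V. (2015). Optimal algorithms and lower bounds for testing closeness of structured distributions. \emph{Proc. FOCS}.

Dubey, P., Chen, Y. and M\"uller, H.-G. (2024). Metric statistics: exploration and inference for random objects with distance profiles. \emph{Ann. Statist.} 52, 757--792.

Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \emph{Ann. Statist.} 7, 697--717.

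Heller, R. and Heller, Y. (2016). Multivariate tests of association based on univariate tests. \emph{Adv. Neural Inf. Process. Syst.} 29.

Henze, N. (1988). A multivariate two-sample test based on the number of nearest neighbor type coincidences. \emph{Ann. Statist.} 16, 772--783.

Henze, N. and Penrose, M. D. (1999). On the multivariate runs test. \emph{Ann. Statist.} 27, 290--298.

H\"ormann, S. and Strenger, D. (2024). Azadkia--Chatterjee's dependence coefficient for infinite dimensional data. arXiv:2405.07732.

Kanekar, R. R. (2025). Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719.

Kottman, C. A. (1975). Subsets of the unit ball that are separated by more than one. \emph{Studia Math.} 53, 15--27.

Liu, M. and Chen, H. (2026). Graph-based change-point detection for partially observed high-dimensional data. arXiv:2609.06550.

Pestov, V. G. (2025). Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension. III. arXiv:2512.17058.

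Preiss, D. (1983). Dimension of metrics and differentiation of measures. In \emph{General Topology and its Relations to Modern Analysis and Algebra V}, 565--568.

Rosenbaum, P. R. (2005). An exact distribution-free test comparing two multivariate distributions based on adjacency. \emph{J. R. Stat. Soc. B} 67, 515--530.

Sarkar, S., Biswas, R. and Ghosh, A. K. (2020). On some graph-based two-sample tests for high dimension, low sample size data. \emph{Mach. Learn.} 109, 279--306.

Schilling, M. F. (1986). Multivariate two-sample tests based on nearest neighbors. \emph{J. Amer. Statist. Assoc.} 81, 799--806.

Valiant, P. (2011). Testing symmetric properties of distributions. \emph{SIAM J. Comput.} 40, 1927--1968.

Wald, A. and Wolfowitz, J. (1940). On a test whether two samples are from the same population. \emph{Ann. Math. Statist.} 11, 147--162.

Zhu, Y. and Chen, H. (2023). Mitigating dimensionality effects with robust graph constructions for testing. arXiv:2307.15205.

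Zhu, Y. and Chen, H. (2024). Limiting distributions of graph-based test statistics on sparse and dense graphs. \emph{Bernoulli} 30, 770--796.
\par}

\appendix
\section{Proofs}

\subsection{Two lemmas on the $k$-MST}

Let $G(E)$ be the graph obtained by starting the construction from $E_1=E$. Let $\cN_K(i)$ be the set of the first $K$ neighbors of $i$ in the ordering of pairs.

\begin{lemma}\label{lem:mst}
For any ordering of the pairs of $N$ points:
\begin{enumerate}[\quad(a)]
\item $G$ contains the first $k$ edges at every node (all of them if $N\le k$).
\item $kN-k(k+1)/2\le|G|\le kN$.
\item If $E\subset E'$, then $G(E')\cap E\subset G(E)$ and $|G(E)|\le|G(E')|$.
\item If an initial segment $E$ of the ordering contains all pairs within each of $J$ disjoint groups, with $c$ points in total, then $|G\cap E|\ge kc-k^2J$.
\item For $K<N$, all but at most $6k^2N/K$ edges $ij$ of $G$ satisfy $j\in\cN_K(i)$ or $i\in\cN_K(j)$.
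\end{enumerate}
\end{lemma}

\begin{proof}
We build each forest by Kruskal's algorithm. It always takes the first remaining edge at a node, which gives (a).

A graph whose spanning forests have $f$ edges has at most $\binom{f+1}2$ edges. So $|E_j|\le\binom s2$ implies $|E_{j+1}|\le\min\{\binom s2-f,\binom f2\}\le\binom{s-1}2$. For $N>k$ this yields $|G|\ge\binom N2-\binom{N-k}2$, which is (b). For $N\le k$, $G$ is complete and (b) is direct.

The set $E_{j+1}$ consists of the edges of $E_j$ whose ends are connected by earlier edges of $E_j$. By induction $E_j\subset E_j'$ for all $j$, which gives (c). For an initial segment $G\cap E=G(E)$, so (d) follows from (b) and (c).

For (e), call a set of nodes heavy if it has more than $K/2$ nodes or contains a node of degree above $K/2$ in $G$. An exceptional edge of $T_l$ has at least $K$ earlier edges at each end. Each of these lies in $G$ or leads into the current $T_l$-component of that end. So the exceptional edge merges two heavy components. There are at most $4kN/K$ heavy singletons. Components that become heavy by a merger of two light ones are disjoint, so there are at most $2N/K$ of them. Hence each forest has at most $6kN/K$ exceptional edges.
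\end{proof}

\begin{lemma}\label{lem:ties}
Suppose $H$ points are mutually equidistant and $k\le H/(4\log H)$. With probability $1-O(1/H)$, the forests $T_1,\dots,T_k$ are spanning trees and $\Delta\le20k\log H$.
\end{lemma}

\begin{proof}
Let $\theta=4\log H/H$ and let $\Gamma_j$ be the graph of pairs whose tie-breaker lies in $((j-1)\theta,j\theta]$. Each $\Gamma_j$ is an Erd\H os--R\'enyi graph and is disconnected with probability $O(H^{-2})$. If $\Gamma_1,\dots,\Gamma_k$ are connected, induction shows that $T_j$ is a spanning tree inside $\Gamma_1\cup\dots\cup\Gamma_j$. The degree bound is Chernoff's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}

Call an observation inner if its scale is $1$ and outer otherwise. Let $A$ and $A'$ be the numbers of inner observations in the two samples. They are independent $\mathrm{Bin}(n,1/2)$ variables. We show that
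\begin{enumerate}[\quad(i)]
\item at least $k(A+A')-o_P(\sqrt N)$ edges join inner points of one cluster, with the corresponding bound in each cluster;
\item all but $o_P(\sqrt N)$ outer points have $k$ inner points of their own cluster as their first $k$ neighbors.
\end{enumerate}

In Scenario 1, the squared distances within a cluster converge uniformly to $2$, $1+\sigma^2$ and $2\sigma^2$, according to the layers. Between clusters they are larger by $1$. So (ii) holds, and (i) follows from Lemma \ref{lem:mst}(d).

In Scenario 2, take $\beta\le2$ and fix $a\in(1/2,1/\sigma^2)$. Let $D=\lfloor c\log N\rfloor$ and $\tau=\sum_{j>D}j^{-\beta}\sim D^{1-\beta}/(\beta-1)$. Within each cluster, partition coordinates $1,\dots,D$ into cubes of side $D^{-\beta/2}$. Let $w(B)$ and $w_\sigma(B)$ be the probabilities of a cube $B$ under $W$ and $\sigma W$.

In standard units the $j$th side is $h_j=(j/D)^{\beta/2}\le1$, and $\prod_jh_j^{-1}\le e^D$. An interval of length $h_j$ containing $x$ has normal probability at least $h_j\phi(|x|+1)$, where $\phi$ is the normal density. Since $a\sigma^2<1$, we have $\bE\,\phi(\sigma|\xi_1|+1)^{-a}<\infty$. Therefore
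$$\sum_B\{w(B)+w_\sigma(B)\}\,w(B)^{-a}\le2C_0^D,\qquad C_0=C_0(a,\sigma).$$
Choose $c>0$, independent of $\beta$, with $N^{1-a}C_0^D=o(\sqrt N)$. The expected number of cubes containing inner points is at most $2\sum_B(Nw(B))^{1-a}=o(\sqrt N)$. Also $\bP\{\mathrm{Bin}(n,w/2)<k\}\le C_k(Nw)^{-a}$. So the expected number of outer points with fewer than $k$ inner points in their cube is $o(\sqrt N)$.

Fix $\delta>0$ with $2+3\delta<(1+\sigma^2)(1-\delta)$ and $(1+\sigma^2)(1+\delta)+\delta<2\sigma^2(1-\delta)$. If $\beta-1<\delta$, the cubes eventually have squared diameter at most $\delta\tau$. By Bernstein's inequality,
$$\bP\Big(\Big|\sum_{j>D}j^{-\beta}\xi_j^2-\tau\Big|>\delta\tau\Big)\le2\exp(-c_1\delta^2\tau D^\beta),$$
which is $O(N^{-3})$ when $\beta-1$ is small. So, with probability tending to one, the coordinates beyond $D$ contribute $2\tau$, $(1+\sigma^2)\tau$ or $2\sigma^2\tau$ to every squared distance within a cluster, up to a factor $1\pm\delta$. The clusters are at distance at least $1$, and $\tau\to0$. This gives (ii). The pairs of squared length at most $(2+3\delta)\tau$ are all inner pairs of one cluster, and include all inner pairs sharing a cube. Lemma \ref{lem:mst}(d) now gives (i).

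By Lemma \ref{lem:mst}(a,b), the edges in (i) and (ii) account for all but $o_P(\sqrt N)$ edges. Hence $R_1=kA+o_P(\sqrt N)$ and $R_2=kA'+o_P(\sqrt N)$. After subtracting their permutation means, $R_w$ and $R_d$ are asymptotically independent centered normal variables with variances $k^2N/16$ and $k^2N/4$.

The outer and inner points have average degrees $k+o_P(1)$ and $3k+o_P(1)$, so $V\ge(1-o_P(1))k^2N$. Rooting the forests gives
$$\sum_i|G_i|^2=\sum_{ij\in G}(|G_i|+|G_j|)\le2k^2N+kN\Delta .$$
Here $\Delta\le N/2+o_P(N)$, since almost all edges stay within a cluster. By \eqref{eq:var}, the two permutation variances are at least $(1-o_P(1))kN/32$ and $(1-o_P(1))k^2N/4$. The bound follows. \qed

\subsection{Proof of Theorem \ref{thm:pos}}\label{app:pos}

We first take independent pairs $(z_i,g_i)$, where $z_i\sim\mu$ and $g_i=1$ (first sample) with probability $\eta(z_i)$. Let $e(B)$ be the number of edges that meet an index set $B$.

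\begin{lemma}\label{lem:nohub}
For every $\varepsilon>0$ there is $\delta>0$ such that $\limsup\bE e(B)/(kN)\le\varepsilon$ whenever $B$ is determined by the $(z_i,g_i)$ and $\limsup\bE|B|/N\le\delta$. Moreover $\Delta=o_P(kN)$, and for each $r>0$ only $o_P(kN)$ edges are longer than $r$.
\end{lemma}

\begin{proof}
Let $K=Ck$ for a large integer $C$, and let $\theta>0$. Choose a closed finite-dimensional set $\mathcal A$, with constants $D$ and $s$, such that $\mu(\mathcal A)\ge1-\theta$. Let $r_i$ be the distance from $z_i$ to its $K$th neighbor. By separability and $K=o(N)$, $r_1\to0$ in probability. With Lemma \ref{lem:mst}(e), this proves the claim on long edges.

Let $I=\{i:z_i\in\mathcal A,\ r_i<s\}$, so that $(N-|I|)/N\to\mu(\mathcal A^c)\le\theta$ in probability. Put $\Lambda(B)=\sum_{i\in I}|\cN_K(i)\cap B|$. By Lemma \ref{lem:mst}(e),
\begin{equation}\label{eq:eB}
e(B)\le6kN/C+K|B|+K(N-|I|)+\Lambda(B).
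\end{equation}

Condition on the data and let $f_i=\bE|\cN_K(i)\cap B|/K$, the expectation being over the tie-breakers. Then $f_i$ is at most the larger of the proportions of $B$ among the other observations in the open and in the closed ball of radius $r_i$ about $z_i$. So if $i\in I$ and $f_i>\theta$, some closed ball about $z_i$ of radius less than $s$ has more than a fraction $\theta/2$ of its observations in $B$.

Go through these balls by decreasing radius, and keep a ball if its center is not yet covered. A point in several kept balls is the center of a star with their centers as leaves, so it lies in at most $D$ of them. Hence at most $2D|B|/\theta$ indices $i\in I$ have $f_i>\theta$, and
$$\bE\{\Lambda(B)\mid\text{data}\}\le K(\theta N+2D|B|/\theta).$$
Thus \eqref{eq:eB} gives $\limsup\bE e(B)/(kN)\le6/C+C(\delta+2\theta+2D\delta/\theta)$. Choosing $C$, then $\theta$, then $\delta$ makes this at most $\varepsilon$.

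Resampling $U_{ij}$ changes $\Lambda(B)$ by at most $2$. It changes nothing unless $j\in\cN_K(i)$ or $i\in\cN_K(j)$ before or after. By the Efron--Stein inequality, $\bV\{\Lambda(B)\mid\text{data}\}\le4KN=o(k^2N^2)$. Split the indices into a bounded number of fixed blocks of size at most $\delta N$. Applying \eqref{eq:eB} to each block gives $\Delta\le(\varepsilon+o_P(1))kN$.
\end{proof}

Given $\varepsilon$, choose a bounded Lipschitz function $f$ with $\mu(|f-\eta|>\varepsilon)\le\delta$. Apply the lemma to $B=\{i:|f(z_i)-\eta(z_i)|>\varepsilon\}$ and discard the long edges. Since $\varepsilon$ is arbitrary,
$$\sum_{ij\in G}|\eta(z_i)-\eta(z_j)|=o_P(kN).$$
Root every tree of $T_1,\dots,T_k$. By Lemma \ref{lem:mst}(b) there are at most $k^2$ roots in all, and every other node has one parent in each forest. So, given the positions and tie-breakers, $R_1$ has mean
$$\sum_{ij\in G}\eta(z_i)\eta(z_j)=k\sum_i\eta(z_i)^2+o_P(kN)$$
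and variance at most $2\Delta|G|=o_P(k^2N^2)$. Hence $R_1/(kN)\to\int\eta^2d\mu=p^2+\kappa$. The same argument applies to $R_2$, and \eqref{eq:HP} follows.

For fixed sample sizes, draw $N+o(N)$ pairs, enough to contain $n$ and $m$ observations of the two kinds with probability tending to one. Delete the surplus set $B$. Then $e(B)=o_P(kN)$, and Lemma \ref{lem:mst}(b,c) shows that the two $k$-MSTs differ in $o_P(kN)$ edges. So \eqref{eq:HP} and $\Delta=o_P(kN)$ carry over.

Finally, the permutation variance of $R_w$ is $O(kN)$, and that of $R_0$ is $O(|G|\Delta)=o_P(k^2N^2)$. If $\kappa>0$, then $Z_w\to\infty$ and $Z_0\to-\infty$. The permutation $p$-values are at most $2/S$ and $1/Z_0^2$, so they also tend to zero. \qed

\subsection{Proof of Theorem \ref{thm:neg}}\label{app:neg}

We start as in Preiss (1983) and Pestov (2025). By separability, the union of all open sets that are countable unions of finite-dimensional sets is itself such a set. Its complement $F$ is therefore nonempty. No ball centered in $F$ meets $F$ in a finite-dimensional set. So the interior of each such ball contains stars, centers included, with arbitrarily many leaves in $F$.

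\emph{Nested balls.} We construct finite families of closed balls centered in $F$, at levels $\ell=1,2,\dots$, and a \emph{hub} $a_B$ in each ball $B$. A ball of level $\ell$ has radius at most $2^{-\ell}$. Its diameter is less than its distance to any other ball of that level and to any hub of a lower level. Each ball has an \emph{owner} and a \emph{type}, both in $\{X,Y\}$. Level 1 has four balls, one for each combination.

Given level $\ell$, let $J_\ell$ be the number of balls of levels up to $\ell$. Put $\varepsilon_1=\min(p,q)/8$, and $\varepsilon_\ell=\min(\varepsilon_{\ell-1}/2,N_{\ell-1}^{-2})$ for $\ell>1$. Choose $N_\ell$ with $\log N_\ell\ge J_\ell/\varepsilon_\ell$. In the interior of each ball $B$ of level $\ell$, take a star with $2N_\ell^3$ leaves in $F$, and let $a_B$ be its center. The children of $B$ are balls inside $B$ about these leaves. We take them so small that the conditions above hold and
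$$\rho(z,z')>\rho(z,a_B)\quad\text{whenever $z$ and $z'$ lie in different children.}$$
Children inherit the owner of $B$, and half of them get each type.

\emph{The distributions.} Let $s_\ell,t_\ell\in[0,1]$. Descend through the balls owned by $X$: at level $\ell$, choose type $X$ with probability $s_\ell$, and then a uniform ball of the chosen type among those available. By completeness the descent converges to a point, whose law we call $\nu_X$. Define $\nu_Y$ in the same way on the balls owned by $Y$, choosing type $Y$ with probability $t_\ell$. With $\varepsilon=\sum_\ell\varepsilon_\ell\le\min(p,q)/4$, let
$$P=(1-\varepsilon)\nu_X+\sum_\ell\varepsilon_\ell\,\mathrm{Unif}\{a_B:B\text{ of level $\ell$ and type }X\},$$
and define $Q$ in the same way with $Y$ in place of $X$. These distributions are mutually singular.

\emph{The graph at $N=N_\ell$.} With probability tending to one, the following hold. No hub of a level above $\ell$ is observed. Each hub of level at most $\ell$ is observed at least $cN/\log N$ times. The other observations lie in distinct balls of level $\ell+1$.

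The first $k$ neighbors of a non-hub observation are then copies of the hub of its level $\ell$ ball. Pairs of copies of one hub have length zero and form an initial segment. By Lemma \ref{lem:mst}(a,b,d), these two kinds of edges account for all but $k^2J_\ell=O(\log N)$ edges. Hence
$$R_1=kA+O(\log N),\qquad R_2=kA'+O(\log N).$$
Here $A$ counts the $X_i$ that are hubs or lie in a level $\ell$ ball of type $X$, and $A'$ is the analogous count for the $Y_i$. They are independent, with
$$A\sim\mathrm{Bin}(n,\varepsilon+(1-\varepsilon)s_\ell),\qquad A'\sim\mathrm{Bin}(m,\varepsilon+(1-\varepsilon)t_\ell).$$

The non-hub observations pick their $k$ copies uniformly and independently. Chernoff's inequality and Lemma \ref{lem:ties} give $\Delta=O_P(\log N)$, so $V=O_P(N\log N)$. On the other hand, the $O_P(\varepsilon_\ell N)$ copies of level $\ell$ hubs receive at least $kN/2$ edges. By the Cauchy--Schwarz inequality, $V/N\to\infty$ in probability.

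\emph{Part (1).} Take $s_\ell=t_\ell=0$. Then $R_0/(kN)\to1-\varepsilon\ge7/8$, while its permutation mean tends to $2pq\le1/2$. So $Z_0\to+\infty$ and the $p$-value tends to one. In particular \eqref{eq:HP} fails.

\emph{Part (2).} For large $\ell$, choose $s_\ell$ and $t_\ell$ so that the two success probabilities are exactly $n/N$ and $m/N$ at $N=N_\ell$. The permutation means of $R_1$ and $R_2$ are then $k\bE A+O(1)$ and $k\bE A'+O(1)$. So the centered $R_w$ is asymptotically normal with variance
$$k^2(q^2npq+p^2mpq)\sim k^2p^2q^2N,$$
while its permutation variance is asymptotic to $kp^2q^2N$. The centered $R_d$ is $O_P(\sqrt N)=o_P(\sqrt V)$. This gives the limit of $(Z_w,Z_d)$.

For the permutation distribution we use Theorem 1 of Zhu and Chen (2024). Its conditions hold for any sequence of graphs with $|G|\asymp N$, $V\ge N$ and $\Delta\le N^{1/10}$, and it states that the permutation distribution of $S$ then tends to $\chi^2_2$. Our graphs satisfy these bounds with probability tending to one. \qed

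\subsection{Proof of Theorem \ref{thm:dense}}\label{app:dense}

We build a tree whose nodes have weights and signs. It is symmetric under a change of sign, and each sign has total weight one at each level. Level 0 consists of two \emph{ordinary} nodes.

Suppose level $\ell-1$ has $M$ nodes of each sign, with weights $w_b$. Take $N=N_\ell$ even and large, with $\log N\ge M+\max_bw_b^{-1}$. Define $J$, $\varepsilon\in(0,1/2)$ and $\pi$ by
$$J=\Big\lceil\frac{(n-1)(1+k^{-4/5})}k\Big\rceil,\qquad\frac{(1-\varepsilon)^2}{1-2\varepsilon}=\frac{Jk}{n-1},\qquad\pi=\frac{1-\varepsilon}J .$$
Then $ck^{-2/5}\le\varepsilon\le C(k^{-2/5}+\sqrt{k/N})$. Since $\gamma<3/5$, we have $k\varepsilon^3\to0$. Also
\begin{equation}\label{eq:pi}
(n-1)\pi=k(1-2\varepsilon)/(1-\varepsilon).
\end{equation}
Give node $b$ a number $J_b$ of ordinary children of its own sign, each of weight $\pi$. Here $|J_b-w_bJ|\le1$, and the $J_b$ sum to $J$ for each sign. Give it also one \emph{hub} child of the opposite sign, with the remaining weight $w_b-J_b\pi\sim w_b\varepsilon$. We take $N_\ell$ so large that $\max(\varepsilon,\pi)\le2^{-\ell}N_{\ell-1}^{-3}$.

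The weights define a measure on infinite paths $(u_0,u_1,\dots)$. Almost every path meets finitely many hubs and so has a final sign. Map a path to $\sum4^{-j}e_{u_j}$, where the sum is over its ordinary nodes and the $e_u$ are orthonormal. Let $P$ and $Q$ be the images of the paths with final sign $+$ and $-$. By symmetry both have mass one. They are mutually singular and compactly supported.

At $N=N_\ell$, outside an event of vanishing probability, the two samples can be coupled with independent draws from the positive and the negative nodes of level $\ell$. Moreover, the paths meet no later hub and separate at level $\ell+1$. Apart from a common constant, and in units of $16^{-\ell}$, the squared distances are:
\begin{itemize}
\item $0$ within a level $\ell$ node;
\item $1$ between an ordinary node and its sibling hub;
\item $2$ between ordinary siblings;
\item at least $16$ between nodes with different parents.
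\end{itemize}
By \eqref{eq:pi} and $k\varepsilon^2\ge ck^{1/5}$, with probability tending to one every ordinary node holds at most $k$ observations. Every hub holds at least $cNk^{-2/5}/\log N$ observations, so Lemma \ref{lem:ties} shows that each $T_j$ spans each hub.

Consequently, each component of $T_j$ inside an ordinary node is joined to the sibling hub by exactly one edge. At most $2M$ further edges of $T_j$ join nodes with different parents. An ordinary node with $c$ observations has all its internal pairs in $G$, by Lemma \ref{lem:mst}(a). It therefore sends $kc-\binom c2$ edges to its hub. Let $U$ and $U'$ be the sums of $kc-\binom c2$ over the positive and the negative ordinary nodes. Then
$$R_1=kn-U+O(kM),\qquad R_2=kn-U'+O(kM).$$
Both permutation means are $kn/2+O(kM)$, and $kM=o(\sqrt{kN})$.

By \eqref{eq:pi}, $\bE U=n(1-\varepsilon)\{k-(n-1)\pi/2\}=kn/2$. In the Hoeffding decomposition of $U$, the linear term is $k-(n-1)\pi=k\varepsilon/(1-\varepsilon)$ times the centered number of draws in ordinary nodes. Hence
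$$\bV U\le\frac{nk^2\varepsilon^3}{1-\varepsilon}+\binom n2J\pi^2\le(1+o(1))\frac{kn}2 .$$
The same holds for the independent variable $U'$.

The weights at level $\ell-1$ tend to zero uniformly, so $\Delta=o_P(N)$ and $V=o_P(kN^2)$. By \eqref{eq:var}, the permutation variance of $R_w$ is asymptotic to $kn/8$. Thus $Z_w$ equals, up to $o_P(1)$, a variable with second moment at most $2+o(1)$. The $O_P(\varepsilon N)$ hub observations receive about $kN/2$ edges, so $V/(k^2N)\to\infty$ and $Z_d\to0$ in probability. Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:runs}}\label{app:runs}

Here $p=n/N$, and $\mu$ and $\eta$ are defined with this $p$. For $y=(y_1,\dots,y_L)$, partition $\cX$ into \emph{cells} according to the pattern of $(y_1,\dots,y_L,x)$. Inserting the $L$ new dissimilarities one at a time shows that there are at most $K_L=(2L^2)^L$ cells. Let
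$$I(y)=\sum_{\text{cells }B}\Big|\int_B(\eta-p)\,d\mu\Big|=pq\sum_{\text{cells }B}|P(B)-Q(B)| .$$
This quantity is symmetric in the landmarks and does not decrease when one is added. Let $(z_i,g_i)$ be as in Appendix \ref{app:pos}, and let $g_i'$ be independent Bernoulli$(p)$ labels.

\begin{lemma}\label{lem:hybrid}
Let $\varphi\in[0,1]$ depend on the pattern of $(z_1,\dots,z_H)$ and on $H$ labels. Suppose $\bE\varphi(z,g)-\bE\varphi(z,g')\ge\lambda>0$. Then
$$\bE I(z_1,\dots,z_{H-1})\ge\frac\lambda H,\qquad\bP\Big(I(z_1,\dots,z_{2H})\ge\frac\lambda{2H}\Big)\ge\frac\lambda4 .$$
\end{lemma}

\begin{proof}
Replace $g_j'$ by $g_j$ one index at a time. For any $L\ge H$ and any $\psi=\psi(z_1,\dots,z_L)\in[0,1]$,
$$\bE[\psi\{\varphi(z,g)-\varphi(z,g')\}]=\sum_{j=1}^H\bE[\psi\,(\eta(z_j)-p)D_j],$$
where $D_j\in[-1,1]$ is the effect on $\varphi$ of switching label $j$. Let $z^{(j)}$ be the list $(z_1,\dots,z_L)$ without $z_j$. Given $z^{(j)}$ and the other labels, $D_j$ depends only on the cell of $z_j$ with respect to $z^{(j)}$. So if $\psi$ does not involve $z_j$, the $j$th term is at most $\bE[\psi I(z^{(j)})]$. Taking $L=H$ and $\psi=1$ gives the first claim.

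Let $\delta=\lambda/(2H)$ and $\theta_L=\bP(I(z_1,\dots,z_L)\ge\delta)$, which is nondecreasing in $L$. Choose $L\in(H,2H]$ with $\theta_L-\theta_{L-1}\le\theta_{2H}/H$. Let $\psi$ be the indicator of $I(z_1,\dots,z_L)<\delta$. In the $j$th term, replace it by the indicator of $I(z^{(j)})<\delta$. The two indicators differ with probability $\theta_L-\theta_{L-1}$. Therefore
$$\lambda\le\theta_L+H(\theta_L-\theta_{L-1})+H\delta\le2\theta_{2H}+\lambda/2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:runs}
Let $L\ge2$ and suppose $\bP(I(z_1,\dots,z_L)\ge\delta)\ge1-\alpha/3$. Then the landmark runs test has power at least $1-\alpha$ if $N\ge C_\alpha\max(K_L/\delta,\delta^{-4})$.
\end{lemma}

\begin{proof}
For large $C_\alpha$ we have $L\le\log N$ and $L^2/N\le\alpha/3$. The first $L$ landmarks are within total variation distance $L^2/N$ of an independent sample from $\mu$. So $I(y_1,\dots,y_L)\ge\delta$ with probability at least $1-2\alpha/3$. Condition on all the landmarks and assume this inequality.

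Replace the landmarks in the sample by fresh observations, and sort all $N$ observations as in Step 2. Let $R$ count the adjacent pairs from different samples. The test statistic is at most $R+\lceil\log N\rceil$. Inserting a point increases the count by $0$, $1$ or $2$. Hence $\bV R\le N$. Also, replacing $n$ and $m$ by Poisson variables with these means changes $\bE R$ by at most $3\sqrt N$.

The sorting key, including the random tie-breaker, is a continuous real variable. Transform it to be uniform under $\mu$. The Poissonized sample becomes a rate $N$ Poisson process on $[0,1]$, where a point at $u$ belongs to the first sample with probability $p+h(u)$. Here $|h|\le1$ and $\int h=0$. The cells of $(y_1,\dots,y_L)$ become at most $K_L$ intervals $B$ with $\sum_B|\int_Bh|\ge\delta$. The expected count is
$$\iint_{u<v}N^2e^{-N(v-u)}\{2pq+(q-p)(h(u)+h(v))-2h(u)h(v)\}\,du\,dv\le2pqN+2-N^2\mathcal E,$$
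where $\mathcal E=\iint_{[0,1]^2}e^{-N|u-v|}h(u)h(v)\,du\,dv$. For the linear term we used $\int h=0$.

Cut $[0,1]$ into intervals $J$ at the points of an independent rate $N$ Poisson process. Two points $u$ and $v$ stay together with probability $e^{-N|u-v|}$, so $\mathcal E=\bE\sum_J(\int_Jh)^2$. The intervals $J$ that contain an endpoint shared by two cells have expected total length at most $2K_L/N$. Hence
$$\bE\sum_J\Big|\int_Jh\Big|\ge\delta-2K_L/N\ge\delta/2 .$$
The expected number of intervals is $N+1$, so the Cauchy--Schwarz inequality gives $\mathcal E\ge\delta^2/(8N)$. Thus
$$\bE R\le2nm/N+2+3\sqrt N-N\delta^2/8 .$$
Under the null the statistic has mean $2nm/N$ and variance at most $N$. The test therefore rejects when it is at most $2nm/N-\sqrt{N/\alpha}$. For $N\ge C_\alpha\delta^{-4}$, Chebyshev's inequality shows that this fails with conditional probability at most $\alpha/3$.
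\end{proof}

Let $(P,Q)$ be $M$-detectable and put $H=\lceil8M/p_0\rceil$. By Chebyshev's inequality, $H$ Bernoulli$(p)$ labels include at least $M$ of each kind with probability at least $1/2$. On this event let $\varphi$ apply the detecting test to the first observations with each label, and otherwise let $\varphi=0$. With the labels $g'$ both samples come from $\mu$. So Lemma \ref{lem:hybrid} applies with $\lambda=1/4$.

A block of $2H$ landmarks thus has $I\ge\delta=1/(8H)$ with probability at least $1/16$. Take $b$ independent blocks, where $(15/16)^b\le\alpha/3$. Lemma \ref{lem:runs} then applies with $L=2Hb=O(M)$, which proves the first claim.

Now let $\cX$ be a separable metric space and $P\ne Q$. Choose a Lipschitz function $f$ with $|f|\le1$ and $\int f\,d(P-Q)=2c>0$. Let $f_L(x)$ be the value of $f$ at the first of $z_1,\dots,z_L$ that is nearest to $x$. It is constant on cells. By separability, $\bE\int|f-f_L|\,d(P+Q)\to0$ as $L\to\infty$, uniformly in $p\in[p_0,1-p_0]$. Hence $\bP(I(z_1,\dots,z_L)\ge pqc)\to1$. Lemma \ref{lem:runs}, applied at arbitrarily small levels, gives consistency. \qed

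\subsection{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

We use the following result of Chan et al.\ (2014), whose lower bound for a fixed distance is due to Valiant (2011). Consider testing whether two distributions on $K$ points are equal or at $L^1$ distance at least $\delta$, with both error probabilities at most $1/3$. Then $O(K^{2/3}\delta^{-2})$ observations suffice, and for some fixed $\delta_0>0$ at least $cK^{2/3}$ are necessary when $\delta=\delta_0$. Repetition reduces the error probabilities at a logarithmic cost.

\emph{Upper bound.} Take $p=1/2$ and $H=M$. Let $\varphi$ apply the detecting test if the $M$ labels equal one fixed sequence with enough labels of each kind, and let $\varphi=0$ otherwise. Lemma \ref{lem:hybrid} applies with $\lambda=2^{-M-1}$. So, with $\delta=\lambda/(2M)$, a set of $M-1$ landmarks from $\mu$ has $I\ge\delta$ with probability at least $\delta$.

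Draw $O(1/\delta)$ independent landmark sets. For each, apply the test of Chan et al.\ to the cells of fresh observations, with a Bonferroni correction. The total number of observations is
$$K_M^{2/3}e^{O(M)}=M^{(4/3+o(1))M}.$$

\emph{Lower bound.} Choose a prime $r$ between $M^2/\log^2M$ and twice this value, and let $b=\lfloor M(1-3/\log M)\rfloor$. The space consists of \emph{probes} $t\in\mathbb F_r$ and \emph{words}, which are the polynomials $f$ over $\mathbb F_r$ of degree less than $b$. Identify residues with $0,\dots,r-1$. For distinct points put
$$\rho(s,t)=r+(s+t\bmod r),\qquad\rho(f,t)=r+f(t),\qquad\rho(f,f')=2r .$$
These values lie in $[r,2r]$, so $\rho$ is a metric. For distributions $P_0,Q_0$ on the words, let $P$ and $Q$ draw from $P_0$ and $Q_0$ with probability $1/\log M$, and draw a uniform probe otherwise.

We claim that for large $M$, $(P,Q)$ is $M$-detectable whenever $\|P_0-Q_0\|_1\ge\delta_0$. Take $\lfloor M/2\rfloor$ observations from each. With probability tending to one, uniformly in $P_0$ and $Q_0$, there are two distinct words and at least $b$ distinct probes.

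With the same probability, every residue is a sum of two distinct observed probes. Indeed, the first sample contains $M/4$ distinct probes with probability tending to one. The second sample then fails to complete a given sum with probability at most $e^{-cM^2/r}=o(1/r)$.

On these events all the values $r,\dots,2r$ occur, so the pattern, read from the top, reveals every distance. The value $2r$ identifies the words. The pairwise sums of three distinct probes determine them, because $r$ is odd. Interpolation then determines every word.

Shuffle the observations, decode them in this way, and mark those decoded as words $f$ with $P_0(f)>Q_0(f)$. If decoding fails, mark none. Reject if the first sample has more than $2\sqrt M$ marks in excess of the second. The marking does not use the labels. So under any null this excess has mean zero and variance at most $M$, and the level is at most $1/4$. Under $(P,Q)$, with probability tending to one, the excess is at least $\delta_0M/(8\log M)$. This proves the claim.

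Observations from $P$ and $Q$ can be simulated from observations from $P_0$ and $Q_0$. So a test with power $1-\alpha$ against all $M$-detectable pairs solves the problem of Chan et al.\ on $K=r^b=M^{(2-o(1))M}$ points. Hence $N^*(M)\ge c_\alpha K^{2/3}=M^{(4/3-o(1))M}$. \qed

\end{document}
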